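\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amsthm,amsmath,amssymb,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\sH}{\mathsf H}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dd}{\,\mathrm d}

\title[Phase boundary of the antiferromagnetic Ising model]{The phase boundary of the antiferromagnetic Ising model near the N\'eel point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

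\begin{abstract}
Jiang and Lang showed that the antiferromagnetic Ising model on $\Z^d$ has several Gibbs states for every $\beta>\beta_c(d)$ if the uniform field $h$ is small enough. We determine how small. For $d=2$, we prove that the threshold between nonuniqueness and uniqueness is $|h|=(\kappa+o(1))\sqrt{\beta-\beta_c}$ as $\beta\downarrow\beta_c$, for a constant $\kappa\in(0,\infty)$. For every $d\ge2$ and $\beta$ near $\beta_c$, we prove uniqueness when $|h|\ge C\sqrt{\beta-\beta_c}$ and nonuniqueness when $|h|$ is at most a fixed power of $\beta-\beta_c$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\ge2$, $\beta\ge0$ and $h\in\R$. The antiferromagnetic Ising model on a finite set $\Lambda\subset\Z^d$ with boundary condition $\eta$ is given by
\[
 \mu^{\eta}_{\Lambda,\beta,h}[\sigma]\propto
 \exp\Big[-\beta\sum_{uv:\,\{u,v\}\cap\Lambda\ne\emptyset}\sigma_u\sigma_v+h\sum_{u\in\Lambda}\sigma_u\Big],
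 \qquad \sigma\in\{-1,+1\}^\Lambda,
\]
where the first sum is over nearest-neighbor edges and $\sigma=\eta$ outside $\Lambda$. Let $\mathrm N\pm$ be the N\'eel boundary conditions $\pm(-1)^{|u|}$, with $|u|=\sum_i|u_i|$, and let $B_n:=[-n,n]^d\cap\Z^d$. Set
\[
 m(\beta,h):=\inf_{n\ge1}\Big(\mu^{\mathrm N+}_{B_n,\beta,h}[\sigma_0=+1]-\mu^{\mathrm N-}_{B_n,\beta,h}[\sigma_0=+1]\Big).
\]
The Gibbs state is unique if and only if $m(\beta,h)=0$. We write $\beta_c=\beta_c(d)$ for the zero-field critical point and $t:=\beta-\beta_c$.

\begin{theorem}\label{thm:plane}
Let $d=2$. There is $\kappa\in(0,\infty)$ with the following property. For every $\epsilon>0$ there exist $t_0,c>0$ such that, for $0<t\le t_0$,
\[
 m(\beta,h)\ge ct\quad\text{if }|h|\le(\kappa-\epsilon)\sqrt t,
 \qquad
 m(\beta,h)=0\quad\text{if }|h|\ge(\kappa+\epsilon)\sqrt t.
\]
\end{theorem}

\begin{theorem}\label{thm:all}
Let $d\ge2$ and $A:=200d^4$. There exist $t_0,C>0$ such that, for $0<t\le t_0$,
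\[
 m(\beta,h)\ge t^A\quad\text{if }|h|\le t^A,
 \qquad
 m(\beta,h)=0\quad\text{if }|h|\ge C\sqrt t.
\]
\end{theorem}

In the plane, the phase boundary is therefore asymptotic to a parabola at $(\beta_c,0)$. The constant $\kappa$ is given by \eqref{eq:V} and \eqref{eq:alpha}; we do not evaluate it numerically. We expect a parabola in every dimension. For $d\ge3$ we prove only the uniqueness half of this, and the exponent $A$ is surely far from the truth.

Dobrushin \cite{Dob} proved nonuniqueness for large $\beta$ and small $|h|$. Jiang and Lang \cite[Theorem~1.1]{JL} extended this to all $\beta>\beta_c$, with no estimate on the admissible fields or on $m$. The inequality of Ding, Song and Sun \cite{DSS} gives uniqueness for $\beta\le\beta_c$ and all $h$. In the physics literature, M\"uller-Hartmann and Zittartz \cite{MHZ} proposed a formula for the planar critical curve, and M.~Kaufman \cite{MK} derived the parabolic law and its coefficient from scaling theory. The rigorous universality results \cite{GGM,OAI2} concern perturbations that are even under spin flip, so they do not cover a field.

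The proof of Theorem~\ref{thm:plane} restores this missing symmetry. Up to a negligible error, we conjugate the transfer matrix to the spin flip times the exponential of an even quasi-local Hamiltonian. In this Hamiltonian the field enters at order $h^2$, and on rings of length of order $1/t$ it only shifts the temperature. The conjugation uses Hastings' belief propagation identity \cite{Has} and an order-by-order construction like that of \cite{BDF}; a similar emergent symmetry appears in driven quantum systems \cite{EBN}. To pass to infinite volume we use a version of the purity bootstrap of \cite{OAI1}, which Grover \cite{Gro} extended to ordered phases using symmetry twists.

The uniqueness part of Theorem~\ref{thm:all} is a strict form of the Ding--Song--Sun inequality. We obtain it by inserting an enhancement argument, in the spirit of \cite{AG}, into their induction. The nonuniqueness part follows the chessboard scheme of \cite{JL}. We replace its coarse-graining input by Gaussian domination and by the two-arm method of \cite{AKN,Cerf}, as adapted to the Ising model by Hutchcroft \cite{Hut} and Pei \cite{Pei}.

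Section~\ref{sec:prelim} collects notation. Sections~\ref{sec:unique} and~\ref{sec:poly} treat general $d$. Sections~\ref{sec:normal} and~\ref{sec:spectrum} analyze the planar transfer matrix, and Section~\ref{sec:gibbs} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{The ferromagnetic formulation}
Flipping the spins at odd sites gives the ferromagnet with field $h(-1)^{|u|}$. Let $\mu^\pm$ be its maximal and minimal Gibbs states. Monotonicity and the symmetry $\sigma_u\mapsto-\sigma_{u+e_1}$ give (see \cite[Section~2.1]{JL})
\begin{equation}\label{eq:m}
 m(\beta,h)=\mu^+[\sigma_u=+1]-\mu^-[\sigma_u=+1]
 =\tfrac12\langle\sigma_0+\sigma_{e_1}\rangle_{\mu^+},\qquad\forall u\in\Z^d.
\end{equation}
The spontaneous magnetization $m^*(\beta):=m(\beta,0)$ vanishes for $\beta<\beta_c$, and $m^*(\beta)\ge c\sqrt t$ for small $t>0$ \cite{ABF}.

\subsection{The planar transfer matrix}
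Let $Z(L,M)$ be the antiferromagnetic partition function of the $L\times M$ torus, where $L,M\ge3$ have any parity. Let $\cT_L$ be the symmetric row transfer matrix, so that
\[
 Z(L,M)=\Tr\cT_L^M=\Tr\cT_M^L.
\]
For even $L$, let $X_x,Y_x,Z_x$ be the Pauli matrices on the ring $\Z/L\Z$. With $\tanh\beta^*=e^{-2\beta}$, put
\[
 F:=\prod_xX_x,\quad S:=\sum_x(-1)^xZ_x,\quad
 e^{-H_\beta}:=e^{\frac\beta2\sum Z_xZ_{x+1}}e^{\beta^*\sum X_x}e^{\frac\beta2\sum Z_xZ_{x+1}}.
\]
After flipping every second spin of the ring, and up to a positive scalar,
\begin{equation}\label{eq:T}
 \cT_L=e^{hS/2}Fe^{-H_\beta}e^{hS/2}.
\end{equation}
An operator is \emph{even} if it commutes with $F$ and \emph{odd} if it anticommutes with $F$.

Let $\lambda_0$ be the Perron eigenvalue of $\cT_L$, let $\lambda_1<0$ be its smallest eigenvalue, and let $\lambda_2,\lambda_3,\dots$ be the others. Define $\Delta(L):=\log(\lambda_0/|\lambda_1|)$ and
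\[
 \zeta_1(L):=\sum_{j\ge1}|\lambda_j/\lambda_0|^{L/2},\qquad
 \zeta_2(L):=L\Delta(L)+\sum_{j\ge2}|\lambda_j/\lambda_0|^{L/2}.
\]
Thus $\zeta_i$ is small when exactly $i$ eigenvalues dominate.

\subsection{The zero-field input}\label{sec:fermions}
We recall the exact solution \cite{BK,SML}. The Majorana operators $\gamma_{2x-1}=X_1\cdots X_{x-1}Z_x$ and $\gamma_{2x}=X_1\cdots X_{x-1}Y_x$ satisfy
\[
 X_x=i\gamma_{2x-1}\gamma_{2x},\qquad Z_xZ_{x+1}=i\gamma_{2x}\gamma_{2x+1},
\]
with the convention $\gamma_{j+2L}=\mp\gamma_j$ on the sector $F=\pm1$. An even operator supported in an interval shorter than the ring is thus an even polynomial in the Majorana operators of that interval. For each sign, these polynomials act on a Fock space $\mathcal F_\pm$, and the sector $F=\pm1$ is one of its two parity subspaces.

The operator $H_\beta$ is quadratic. Its $2\times2$ symbol $\widehat H_\beta(k)$ is minus the logarithm of a positive matrix, and is analytic in $\beta$ and in $k\in\R/2\pi\Z$. Moreover, $\widehat H_\beta(0)$ is the symbol of $(\beta-\beta^*)\sum X_x$. The eigenvalues of the symbol are $\pm\nu_k$, where
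\[
 \cosh\nu_k=\cosh(2\beta-2\beta^*)+1-\cos k,\qquad \nu_k\asymp\nu_0+|k|,\qquad\nu_0=2|\beta-\beta^*|.
\]
Let $K_+$ and $K_-$ be the odd and the even multiples of $\pi/L$ in $(-\pi,\pi]$. On $\mathcal F_\pm$,
\begin{equation}\label{eq:free}
 H_\beta=E_\pm+\sum_{k\in K_\pm}\nu_ka_k^*a_k,\qquad E_\pm:=-\tfrac12\sum_{k\in K_\pm}\nu_k.
\end{equation}
Each sector consists of the states with an even number of particles, except that for $\beta<\beta_c$ the sector $F=-1$ consists of those with an odd number.

We will also use the following consequence of Poisson summation. For smooth periodic $g$ and $p\in\{2,3\}$,
\begin{equation}\label{eq:poisson}
 \Big|\frac1L\sum_{k\in K_\pm}g(k)-\int_{-\pi}^\pi g(k)\frac{\mathrm dk}{2\pi}\Big|\le CL^{-p}\|g^{(p)}\|_{L^1}.
\end{equation}

\section{A strict Ding--Song--Sun inequality}\label{sec:unique}

In this section $\beta\in[\beta_c,2\beta_c]$, $\eta\in(0,1]$, and constants depend only on $d$.

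\begin{proposition}\label{prop:strict}
There is $c>0$ such that $m(\beta,h)\le m^*(\beta-c\eta^2)$ whenever $|h|\ge\eta$.
\end{proposition}

\subsection{Two replicas}
Consider a ferromagnet on a finite set $V\subset\Z^d$ with couplings $J_e\in[\beta/2,\beta]$ and fields $b_x\in[0,2d\beta]$. Take independent samples $\sigma,\sigma'$. Open an edge $xy$ with probability $1-e^{-4J_{xy}}$ if $(\sigma_x,\sigma_x')=(\sigma_y,\sigma_y')$. Join $x$ to a ghost vertex $\mathfrak g$ with probability $1-e^{-4b_x}$ if $\sigma_x=\sigma_x'=1$. Write $x\Leftrightarrow o$ if $\sigma_o\ne\sigma_o'$ and an open path joins $x$ to $o$.

Given the set $\{\sigma=\sigma'\}$, the nonzero values of $(\sigma\pm\sigma')/2$ form two independent Ising models with couplings $2J$, and the open edges are their Edwards--Sokal bonds. Hence
\begin{equation}\label{eq:replica}
 \langle\sigma_x;\sigma_o\rangle=2\Pp[x\Leftrightarrow o],\qquad
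 \langle\sigma_x\sigma_y;\sigma_o\rangle=2\Pp[x\leftrightarrow\mathfrak g,\,y\Leftrightarrow o]+2\Pp[y\leftrightarrow\mathfrak g,\,x\Leftrightarrow o].
\end{equation}
The measure has finite energy in the following sense. Condition on the replicas in a set $U$ and on the bonds within $U\cup\{\mathfrak g\}$. Then an open path of bounded length can be attached to a vertex of $U$, outside $U$, with probability at least $c$. The same holds for two disjoint paths.

\begin{lemma}\label{lem:edges}
Let $Q\subset V$ be a rectangular box with between $5$ and $10$ sites per side. For any edges $xy$ and $x'y'$ of $Q$ and any $o\in V$, we have $\langle\sigma_x\sigma_y;\sigma_o\rangle\le C\langle\sigma_{x'}\sigma_{y'};\sigma_o\rangle$.
\end{lemma}

\begin{proof}
On either event in the second formula of \eqref{eq:replica}, there are distinct $z,z'\in Q$ such that $z\leftrightarrow\mathfrak g$ and $z'\Leftrightarrow o$ by paths meeting $Q$ only at $z$ and $z'$. This event is determined by $U=(V\setminus Q)\cup\{z,z'\}$. Since $Q$ is $2$-connected, Menger's theorem gives disjoint paths in $Q$ from $\{z,z'\}$ to $\{x',y'\}$. Open them by finite energy, and sum over $z,z'$.
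\end{proof}

\subsection{The induction}
A \emph{state} is a triple $(V,g,b)$, where $V\subset\Z^d$ is finite, $g\in\R^V$, and
\[
 0\le b_x\le\beta\,\#\{y\notin V:y\sim x\}.
\]
For $o\in V$, let $I(V,g,b;o):=\frac12(\langle\sigma_o\rangle_{g+b}-\langle\sigma_o\rangle_{g-b})$, where the subscripts are fields and all couplings equal $\beta$.

A \emph{cell} is a set $w+B_2$ with center $w\in5\Z^d$, and its \emph{core} is $w+B_1$. Fix $\delta\in(0,\beta_c/4]$. For a family $\cK$ of cells, let $M_\cK(V,b;o)$ be the magnetization at $o$ in the field $b$, when the coupling of $\{w,w+e_1\}$ is lowered to $\beta-\delta$ for each center $w$ of $\cK$. Put $D_\cK:=M_\cK-I$.

To \emph{freeze} $v$ is to pass to the state $(V\setminus\{v\},g,b^v)$, where $b^v$ is $b$ increased by $\beta$ at each neighbor of $v$. The next lemma is the induction step of \cite{DSS}. We include a proof because the two models here have different couplings.

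\begin{lemma}\label{lem:step}
Let $v\ne o$ have $b_v>0$ and lie in no core of $\cK$. Let $b'$ be $b$ with $b_v$ set to zero. Suppose that $D_\cK(V,g',b';v)\ge0$ for all $g'$ that agree with $g$ off $v$. Then, for one such $g'$ and some $\lambda\in[0,1-\tanh b_v]$,
\[
 D_\cK(V,g,b;o)\ge\lambda D_\cK(V,g',b';o)+(1-\lambda)D_\cK(V\setminus\{v\},g,b^v;o).
\]
\end{lemma}

\begin{proof}
Put $x=b_v$, and define $A_\pm$ and $u_0$ by $\tanh A_\pm=\langle\sigma_v\rangle_{g\pm b'}$ and $\tanh u_0=M_\cK(V,b';v)$. Shifting $g_v$ by $-(A_++A_-)/2$, the hypothesis gives $u:=(A_+-A_-)/2\le u_0$. Let
\[
 \lambda:=\frac{1-\tanh(u_0+x)}{1-\tanh u_0}=\frac{1+e^{2u_0}}{1+e^{2u_0+2x}}\le1-\tanh x.
\]
Conditioning on $\sigma_v$ shows that $M_\cK(V,b;o)=\lambda M_\cK(V,b';o)+(1-\lambda)M_\cK(V\setminus\{v\},b^v;o)$.

Let $P_\pm:=e^{2x\pm2A_\pm}$. Conditioning on $\sigma_v$ also gives
\[
 I(V\setminus\{v\},g,b^v;o)-I(V,g,b;o)=\frac{c_+}{1+P_+}+\frac{c_-}{1+P_-},
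\]
where $c_\pm\ge0$ by FKG, and $c_\pm$ do not depend on the fields at $v$. Passing to $(g',b')$ replaces $P_\pm$ by $P'_\pm$, which can be any positive numbers with $P'_+P'_-=e^{4u}$. It suffices to arrange that $P'_\pm\ge\lambda P_\pm-(1-\lambda)$. This is clearly possible if one of the right-hand sides is nonpositive. Otherwise, the arithmetic--geometric mean inequality bounds their product by $(\lambda e^{2u+2x}-(1-\lambda))^2$. This is at most $e^{4u}$, because $u\le u_0$ implies $\lambda\le(1+e^{2u})/(1+e^{2u+2x})$.
\end{proof}

\begin{lemma}\label{lem:induction}
Let $\delta=c_1\eta^2$ with $c_1$ small enough. Suppose that every cell of $\cK$ is contained in $V$, that $|g_w|\ge\eta$ at its center, and that $o$ lies in no core of $\cK$. Then $D_\cK(V,g,b;o)\ge0$.
\end{lemma}

\begin{proof}
We use induction on $|V|$, and then on the size of the support of $b$. If $b$ vanishes off $o$, then $I=\frac12(\tanh(y+b_o)-\tanh(y-b_o))\le\tanh b_o=M_\cK$ for some $y$.

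Otherwise choose $v\ne o$ with $b_v>0$. It has a neighbor outside $V$, so it lies in no core. By Lemma~\ref{lem:step} and induction, it remains to show that $D_\cK\ge0$ after freezing $v$. This follows by induction unless $v$ lies on the boundary $\partial K$ of a cell $K=w+B_2$ of $\cK$. In that case let $\cK':=\cK\setminus\{K\}$. We show that, after freezing $v$, the gain $D_{\cK'}$ exceeds the loss $M_{\cK'}-M_\cK$.

\emph{The loss.} For $y\in\partial K\setminus\{v\}$, let $\pi_y$ be the probability that $y\Leftrightarrow o$ by a path meeting $K$ only at $y$. This event is determined by $(V\setminus K)\cup\{y\}$. Its probability changes by at most a constant factor if we delete other vertices of $K$, alter couplings in $K$, or alter $b$ within distance one of $K$. We may therefore ignore such changes. Fix $y$ maximizing $\pi_y$, and note that $y=o$ if $o\in K$. Differentiating in the coupling of $\{w,w+e_1\}$ and using \eqref{eq:replica}, we get $M_{\cK'}-M_\cK\le C\delta\pi_y$.

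\emph{The gain.} The graph $\partial K$ is $2$-connected. So for one choice of $e\in\{\pm e_1\}$, it contains disjoint paths from $v$ to $w-2e$ and from $y$ to $w+2e$. Put $z=w+e$. Freeze the remaining vertices of the first path, and then all of $(w+B_1)\setminus\{w,z\}$, each time choosing a neighbor of a frozen vertex. Each has field $b\ge\beta$ when it is frozen, and none is $o$. By Lemma~\ref{lem:step} and induction, $D_{\cK'}$ is at least a constant times its value in the final state.

In the final state, $z$ is the only neighbor of $w$, and $b_w=x:=(2d-1)\beta$. Sum out $\sigma_w$, and write $f(s):=\operatorname{artanh}(\tanh\beta\tanh s)$. In $M_{\cK'}$ this adds $f(x)$ to $b_z$. In $I$ it changes $g_z$ and adds
\[
 \tilde b:=\tfrac12\big(f(x+g_w)+f(x-g_w)\big)
\]
to $b_z$. Since $f'(s)=\sinh2\beta/(\cosh2\beta+\cosh2s)$, the number $\tilde b$ is positive and decreasing in $|g_w|$, and $f(x)-\tilde b\ge c\eta^2$. By induction, $I$ is at most the value of $M_{\cK'}$ with $\tilde b$ in place of $f(x)$. Hence $D_{\cK'}\ge c\eta^2\min\langle\sigma_z;\sigma_o\rangle$, the minimum being over the intermediate values of $b_z$. Opening the second path and the edge from $w+2e$ to $z$ shows that this covariance is at least $c\pi_y$.

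The gain is thus at least $c\eta^2\pi_y$, which exceeds the loss when $c_1$ is small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Take $V=B_{5n+2}$, all its cells, $o=2e_1$, the staggered field $g$, and the largest allowed $b$. By \eqref{eq:m} and Lemma~\ref{lem:induction}, $m(\beta,h)\le I\le M_\cK$.

For $s\in[0,1]$, give every edge the coupling $\beta-c_2s\delta$, and subtract a further $(1-s)\delta$ on the edges $\{w,w+e_1\}$. Every edge lies in a cell or in a union of two adjacent cells. So Lemma~\ref{lem:edges} shows that $\langle\sigma_o\rangle$ is nondecreasing in $s$ if $c_2$ is small. Hence $M_\cK$ is at most the magnetization at $o$ in $B_{5n+1}$ with plus boundary condition and coupling $\beta-c_2\delta$. Now let $n\to\infty$.
\end{proof}

\section{The chessboard estimate at a polynomial scale}\label{sec:poly}

Let $d\ge3$ and let $t>0$ be small. We use the ferromagnetic formulation. Fix an odd integer $r\in[t^{-2},2t^{-2}]$, and set
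\[
 R:=r^{20d^2},\qquad\ell:=R^{d+2},\qquad q:=\ell^2,\qquad\theta:=c_0\sqrt t,
\]
where $c_0$ is chosen so that $m^*(\beta-t/2)\ge6\theta$. For $j\in\Z^d$, let $D_j:=rj+[1,r-1]^d$, $W_j:=rj+B_{2r}$ and $\Lambda_j:=rj+B_R$.

\subsection{Locally unique clusters}
Write $\phi^\xi_\Lambda$ for the zero-field FK-Ising measure with boundary condition $\xi$. An \emph{arm cluster} of $j$ is a cluster of the configuration restricted to $\Lambda_j$ that meets both $D_j$ and $\partial\Lambda_j$. Call $j$ \emph{nice} if it has exactly one arm cluster and this cluster covers a fraction at least $\theta$ of $D_j$.

\begin{lemma}\label{lem:nice}
Let $\Lambda=[1,\ell-1]^d$. Under any $\phi:=\phi_\Lambda^\xi$, the expected number of nice $j$ with $\Lambda_j\subset\Lambda$ is at least $\theta(\ell/r)^d$.
\end{lemma}

\begin{proof}
\emph{Existence.} Let $n=R^{d+1}$. The logarithms of the wired and free partition functions of $B_n$ differ by $O(n^{d-1})$. Differentiating, we find $\beta'\in[\beta-t/2,\beta]$ at which the expected numbers of open edges differ by at most $Cn^{d-1}/t$. So in a monotone coupling at $\beta'$, the two configurations agree on some fixed box $y+B_{2R}\subset B_n$, except with probability $CR^d/(tn)\le\theta$. The free measure therefore connects $y$ to $y+\partial B_{2R}$ with probability at least $5\theta$.

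By monotonicity in $\beta$ and in the boundary condition, $\phi[x\leftrightarrow x+\partial B_{2R}]\ge5\theta$ for all $x$ at distance more than $2n$ from $\partial\Lambda$. Hence, for at least $\frac12(\ell/r)^d$ values of $j$, the arm clusters cover a fraction $\theta$ of $D_j$ with probability at least $4\theta$.

\emph{Two arms at an edge.} For a box $B$, let $T_{xy}(B)$ be the event that $x$ and $y$ lie in distinct clusters of $B$, both meeting $\partial B$. We use the following bound \cite[Lemma~3.1]{Pei}. For Bernoulli percolation with parameter $p$ on any set of edges of a box $B$ of radius $\rho\ge2$, the expected number of edges $xy$ of this set for which $T_{xy}(B)$ occurs is at most $Cp^{-1}\rho^{d-1/2}\sqrt{\log\rho}$.

Given the Edwards--Sokal spins, $\phi$ is Bernoulli percolation on the edges with equal spins. Given the bonds, the endpoints of an edge have equal spins with probability at least $1/2$. So the same bound holds for $\phi$, with the sum over all edges of $B$. For an edge $uv$ of $W_j$, the event $T_{uv}(\Lambda_j)$ implies $T_{uv}(B)$ for each box $B$ of radius $\lfloor R/4\rfloor$ containing $uv$. Averaging over these boxes,
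\begin{equation}\label{eq:twoarm}
 \sum_{j:\Lambda_j\subset\Lambda}\ \sum_{uv\subset W_j}\phi[T_{uv}(\Lambda_j)]\le C\ell^dR^{-1/3}.
\end{equation}

\emph{Two arms at a distance.} We follow \cite{Cerf,Pei}. Let $x,y\in D_j$, and write $\langle\cdot\rangle_W$ for the free zero-field measure on $W$. By \cite{DT}, $\sum_{z\in\partial B_s}\langle\sigma_0\sigma_z\rangle_{B_s}\ge c$ for all $s$. Choose $z$ with $z_1=s$ and $\langle\sigma_0\sigma_z\rangle_{B_s}\ge cs^{1-d}$, and reflect in the hyperplane $z_1=s$. By Griffiths' inequality, $0$ and $2se_1$ have correlation at least $cs^{2-2d}$ in the union of the two boxes. Treating the coordinates one at a time gives $\langle\sigma_x\sigma_y\rangle_{W_j}\ge cr^{-2d^2}$.

Condition on the cluster $\mathcal C$ of $x$ in $\Lambda_j$, and suppose that it meets $\partial\Lambda_j$ and misses $y$. The Simon--Lieb inequality \cite{Lieb} gives
\[
 \langle\sigma_x\sigma_y\rangle_{W_j}\le\beta\sum_{u\in W_j\setminus\mathcal C,\ v\in W_j\cap\mathcal C,\ u\sim v}\langle\sigma_y\sigma_u\rangle_{W_j\setminus\mathcal C}.
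\]
The conditional measure satisfies FKG and dominates the free measure on $W_j\setminus\mathcal C$. So the probability that $u$ reaches $\partial\Lambda_j$ is at least $\langle\sigma_y\sigma_u\rangle_{W_j\setminus\mathcal C}$ times the probability that $y$ does. Therefore
\[
 \phi[T_{xy}(\Lambda_j)]\le Cr^{2d^2}\sum_{uv\subset W_j}\phi[T_{uv}(\Lambda_j)].
\]
By \eqref{eq:twoarm}, the expected number of $j$ with two arm clusters is at most $Cr^{2d^2+2d}\ell^dR^{-1/3}\le\theta(\ell/r)^d$. Subtracting this from the existence bound proves the lemma.
\end{proof}

\subsection{Bad blocks}
Let $s_j$ be the average spin in $D_j$. For $v\in\Z^d$, let $Q_v:=qv+[0,2q]^d$, and let $\bar s_v$ be the average of the $s_j$ with $D_j\subset Q_v$.

\begin{definition}
The block $Q_v$ is \emph{good} if, among these $j$,
\begin{enumerate}
\item[(i)] a fraction at least $\theta/8$ satisfy $|s_j|\ge\theta$;
\item[(ii)] the average of $(s_j-\bar s_v)^2$ is at most $\theta^3/100$.
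\end{enumerate}
\end{definition}

In a good block $\bar s_v^2\ge\theta^3/10$, and the average of $s_j$ over any half of the block is within $(\theta^3/50)^{1/2}$ of $\bar s_v$. So if $v\sim v'$ and both blocks are good, then $\bar s_v$ and $\bar s_{v'}$ have the same sign.

\begin{lemma}\label{lem:allbad}
On a torus of side $2^kq$, with $k$ large, fix a tiling by $M$ blocks $Q_v$. At zero field, they are all bad with probability at most $e^{-M/t}$.
\end{lemma}

\begin{proof}
Either (i) or (ii) fails in at least $M/2$ blocks.

For (i), fix such a set of blocks and cut it into $N\ge(2q/\ell)^dM/2$ cubes of side $\ell$. In the interior of the $i$th cube, let $X_i$ be the number of nice $j$ counted in Lemma~\ref{lem:nice}, divided by $(\ell/r)^d$. Define $Y_i$ in the same way, counting only those with $|s_j|\ge\theta$. For nice $j$, the variable $s_j$ is the contribution of the arm cluster plus an independent symmetric contribution of clusters inside $\Lambda_j$. So, given the bonds and the signs of all clusters not contained in the interior of one cube, the $Y_i$ are independent with means at least $X_i/2$. Also, $X_i$ has mean at least $\theta$ given the bonds in the other cubes. Using $e^{-ax}\le1-(1-e^{-a})x$ for $x\in[0,1]$ twice, we get
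\[
 \mathbb E\,e^{-\sum Y_i}\le\mathbb E\,e^{-0.3\sum X_i}\le e^{-\theta N/4}.
\]
Hence (i) fails in all these blocks with probability at most $e^{-\theta N/8}$.

For (ii), let $U$ be the vector of all differences $s_j-\bar s_v$ in the tiling. Gaussian domination \cite{FSS} states that $\langle e^{(f,\sigma)}\rangle\le\exp[(f,(-\Delta)^{-1}f)/2\beta]$ if $\sum f=0$, where $\Delta$ is here the lattice Laplacian. Thus $\langle e^{(y,U)}\rangle\le e^{(y,Gy)/2}$, where $G$ is the covariance of $U$ for the corresponding Gaussian free field. Since $d\ge3$, we have $\Tr G\le Cr^{2-d}(2q/r)^dM$. The Poincar\'e inequality in each block gives $\|G\|\le Cq^2r^{-d}$. Integrating over a Gaussian vector $y$, with $\lambda=cr^dq^{-2}$,
\[
 \langle e^{\lambda|U|^2}\rangle\le\det(1-2\lambda G)^{-1/2}\le e^{2\lambda\Tr G}.
\]
If (ii) fails in half of the blocks, then $|U|^2\ge\theta^3(2q/r)^dM/200$. Since $r^{2-d}=o(\theta^3)$, this has probability at most $\exp[-c\theta^3q^{d-2}M]$.

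Summing the first bound over at most $2^M$ sets of blocks and adding the second completes the proof.
\end{proof}

\begin{proposition}\label{prop:poly}
If $|h|\le(2q)^{-d}$, then $m(\beta,h)\ge\frac15(2q+1)^{-d}$.
\end{proposition}

\begin{proof}
We argue as in \cite[Sections~3 and~4]{JL}. The field multiplies the probability in Lemma~\ref{lem:allbad} by at most $e^{2M}$. The measure is reflection positive in hyperplanes through sites, and goodness is invariant under the reflections of a block. Apply the chessboard estimate \cite[Theorem~5.8]{Bis} to the one among the $2^d$ tilings that contains most of a given set of $n$ blocks. It shows that these blocks are all bad with probability at most $\rho^n$, where $\rho=\exp[(2-1/t)/2^d]$.

Let $\mu$ be a limit point of the torus measures. By the Peierls argument in \cite[Lemma~4.1]{JL}, the good blocks have a unique infinite component, which contains any given block with probability $1-o(1)$ as $t\to0$. So the indicators $\chi_v$ of $\{\bar s_v>0\}$ satisfy $\mu[\chi_v\ne\chi_0]=o(1)$, uniformly in $v$. Since $q$ is odd, $\mu[\bar s_{e_1}>0]=\mu[\bar s_0<0]$, and hence $\mu[\chi_0=1]=\frac12+o(1)$. Thus $\operatorname{Cov}_\mu(\chi_0,\chi_v)\ge1/5$ for all $v$.

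The function $\chi_0$ is increasing. Letting $v\to\infty$ and using the DLR equations, we get $\langle\chi_0\rangle_{\mu^+}-\langle\chi_0\rangle_{\mu^-}\ge1/5$. By a monotone coupling and \eqref{eq:m}, the left-hand side is at most $|Q_0|\,m(\beta,h)$.
\end{proof}

\section{A normal form for the transfer matrix}\label{sec:normal}

From now on $d=2$, $L$ is even, and $(\beta,h)$ is close to $(\beta_c,0)$.

\subsection{Local sums}
Let $\Theta$ be translation by one site followed by conjugation by $F$. Let $\Pi_r$ be the normalized partial trace onto the sites of $[-r,r]$.

\begin{definition}
A \emph{local sum} is a family of operators $W=\sum_{x\in\Z/L\Z}\Theta^x(w)$, whose \emph{generator} $w$ depends on $L$ and smoothly on $(\beta,h)$. We require that $w$ and each of its derivatives satisfy $\|w\|\le C$ and $\|w-\Pi_rw\|\le Ce^{-cr}$, with constants that may depend on the derivative but not on $L$ or $r$.
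\end{definition}

The operator $S$ is a local sum with generator $Z_0$. So is $H_\beta$, because its symbol is analytic and $i\gamma_j\gamma_l$ is a string of Pauli matrices between the two sites. Even local sums are translation invariant. We write $W=O(s)$ if $W/s$ has a generator obeying the two bounds uniformly.

\begin{lemma}\label{lem:closure}
Let $W$ and $K=K^*$ be local sums. The following are local sums:
\begin{enumerate}
\item[(a)] $[K,W]$ and the even and odd parts of $W$;
\item[(b)] $\chi(\ad_K)W=\int k(s)e^{isK}We^{-isK}\dd s$, where $\chi(z)=\int k(s)e^{isz}\dd s$ and $\int|k(s)|e^{c|s|}\dd s<\infty$ for some $c>0$;
\item[(c)] $U^*WU$ and $UWU^*$, where $U=e^{iK}$, or where $\partial_hU=iUK$ and $U|_{h=0}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply the operation to $w$. Write $w=\sum_rw_r$, with $w_r$ supported in $[-r,r]$ and $\|w_r\|\le Ce^{-cr}$. This proves (a).

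We use the Lieb--Robinson bound for time-dependent, exponentially decaying interactions \cite[Theorem~3.1]{NSY}. It shows that the evolution of an operator $O$ supported in $[-r,r]$ satisfies
\[
 \|O(s)-\Pi_{r+n}O(s)\|\le C(1+r)\|O\|e^{C|s|-cn}.
\]
Hence $\|w(s)-\Pi_rw(s)\|\le Ce^{C|s|-cr}$. By Duhamel's formula, any derivative of $w(s)$ in the parameters is a finite sum of iterated integrals of evolutions and commutators with local sums. It obeys a bound of the same form. Its norm grows polynomially in $s$, since at each step only $O(1+|s|)$ terms contribute, up to a summable tail. This proves (c). Interpolating between the two bounds gives $C_ae^{a|s|-c_ar}$ for every $a>0$, which proves (b).
\end{proof}

We apply (b) to $\varphi(z):=\tanh(z/2)/z$. We have
\[
 \varphi(z)=\sum_{n\ge0}\frac4{z^2+(2n+1)^2\pi^2},\qquad
 \frac1{\varphi(z)}=2+z^2\sum_{n\ge1}\frac4{z^2+4\pi^2n^2},
\]
and $1/(z^2+a^2)$ has kernel $e^{-a|s|}/2a$. So both $\varphi(\ad_K)$ and its inverse preserve local sums.

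\subsection{Removing the odd perturbation}
With $\ad=\ad_{H_\beta}$, define the even self-adjoint local sum
\begin{equation}\label{eq:V}
 V_\beta:=-\tfrac18\,\varphi(\ad)^{-1}\big[S,\tanh(\ad/2)S\big].
\end{equation}

\begin{proposition}\label{prop:normal}
There is an even self-adjoint local sum $H=H_\beta+h^2V_\beta+O(|h|^3)$ with the following property. If $|h|^5L\le1$, then the ordered eigenvalues of \eqref{eq:T} are those of $Fe^{-H}$ multiplied by factors $e^{O(|h|^5L)}$.
\end{proposition}

\begin{proof}
Let $H=H_\beta+\sum_{n=1}^4h^nH^{(n)}$ and $B=\sum_{n=0}^3h^nB^{(n)}$. The coefficients are self-adjoint local sums to be chosen, with $H^{(n)}$ even and $B^{(n)}$ odd. Put
\[
 D:=Fe^{-H},\qquad G:=-2\varphi(\ad_H)\partial_hH,\qquad A:=\tfrac12\varphi(\ad_H)[H,B].
\]
Then $G$ is even and self-adjoint, while $A$ is odd and anti-self-adjoint. In an eigenbasis of $H$,
\[
 e^{-E'}-e^{-E}=\tanh\big(\tfrac{E-E'}2\big)(e^{-E}+e^{-E'}).
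\]
This identity gives $\partial_hD=\frac12\{G,D\}$ and $[A,D]=\frac12\{B,D\}$. Let $\partial_hU=UA$ and $U|_{h=0}=1$. Then $\cT':=UDU^*$ satisfies
\begin{equation}\label{eq:flow}
 \partial_h\cT'=\tfrac12\{S',\cT'\},\qquad S':=U(B+G)U^*.
\end{equation}

We choose the coefficients so that the generators of $B+G$ and $U^*SU$ agree up to order $h^3$. At order $h^n$, the condition is that
\[
 B^{(n)}-2(n+1)\varphi(\ad_{H_\beta})H^{(n+1)}
\]
equal a self-adjoint local sum determined by $B^{(0)},\dots,B^{(n-1)}$ and $H^{(1)},\dots,H^{(n)}$. The odd part of this equation defines $B^{(n)}$, and the even part defines $H^{(n+1)}$. The first two steps give $B^{(0)}=S$, $H^{(1)}=0$ and $H^{(2)}=V_\beta$. By Lemma~\ref{lem:closure} and Taylor's theorem, $S'-S=O(h^4)$.

By \eqref{eq:flow}, $\cT'=M_hFe^{-H_\beta}M_h^*$, where $\partial_sM_s=\frac12S'(s)M_s$ and $M_0=1$. The operator $Q_s:=e^{(h-s)S/2}M_se^{-hS/2}$ satisfies $Q_0=1$ and
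\[
 \partial_sQ_s=\tfrac12e^{(h-s)S/2}\,(S'(s)-S)\,e^{-(h-s)S/2}Q_s.
\]
Conjugation by $e^{(h-s)S/2}$ multiplies the norm of an operator on $2r+1$ sites by at most $e^{|h|(2r+1)}$. The exponential tails absorb this factor, so $Q_h$ and its inverse have norm $e^{O(|h|^5L)}$. Finally, $\cT'=Q_h\cT_LQ_h^*$. By Ostrowski's theorem \cite[Theorem~4.5.9]{HJ}, this congruence multiplies each ordered eigenvalue by a number between $\|Q_h^{-1}\|^{-2}$ and $\|Q_h\|^2$.
\end{proof}

\section{The low-lying spectrum}\label{sec:spectrum}

\begin{proposition}\label{prop:spectrum}
There is $\alpha\in\R$ with the following property. Given $\epsilon,\delta,C_0>0$, there exist $K,t_0>0$ such that, for $0<t\le t_0$, $h^2\le C_0t$ and even $L\in[K/t,3K/t]$,
\[
 \zeta_2(L)\le\delta\quad\text{if }\alpha h^2\le(1-\epsilon)t,\qquad
 \zeta_1(L)\le\delta\quad\text{if }\alpha h^2\ge(1+\epsilon)t.
\]
\end{proposition}

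We fix $K$ large. Constants may depend on $K$ unless stated otherwise, and $o(1)$ refers to $t\to0$.

\subsection{The shift of temperature}
For an even local sum, replace $w$ by $\Pi_{L/4}w$. This costs $O(e^{-cL})$ and makes $W$ a sum of translates of an even Majorana polynomial. Write $[\cdot,\cdot\}$ for the graded commutator of such polynomials. Put $\partial_j:=\frac12[\gamma_j,\cdot\,\}$ and $D_{jl}:=-i\partial_l\partial_j$, so that $D_{jl}(i\gamma_j\gamma_l)=1$ for $j\ne l$. A Gaussian state is determined by its covariance $\Gamma_{jl}=\langle i\gamma_j\gamma_l\rangle$, and Wick's rule gives
\begin{equation}\label{eq:wick}
 \partial\langle w\rangle/\partial\Gamma_{jl}=\langle D_{jl}w\rangle,\qquad j<l.
\end{equation}

Let $\langle\cdot\rangle_c$ be the critical vacuum state on the infinite line, and define
\[
 \mathcal M(W):=\sum_{j\text{ odd},\ l\text{ even}}\langle D_{jl}w\rangle_c.
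\]
For quadratic $W$, this is the coefficient of the symbol at $k=0$. So $\dot H:=\partial_\beta H_\beta|_{\beta_c}$ satisfies $\mathcal M(\dot H)\to\partial_\beta(\beta-\beta^*)|_{\beta_c}=2$ as $L\to\infty$. By the Lieb--Robinson bound, the dynamics on the ring converge locally to those on the line. Hence the generator of $V_{\beta_c}$ converges, and we may define
\begin{equation}\label{eq:alpha}
 \alpha_L:=-\frac{\mathcal M(V_{\beta_c})}{\mathcal M(\dot H)},\qquad\alpha:=\lim_{L\to\infty}\alpha_L.
\end{equation}
Set $\beta':=\beta-\alpha_Lh^2$ and $W:=V_{\beta_c}+\alpha_L\dot H$. Then
\begin{equation}\label{eq:split}
 H=H_{\beta'}+h^2W+O(t^{3/2}),\qquad\mathcal M(W)=0.
\end{equation}
From now on $\nu_k$ and $E_\pm$ refer to $\beta'$. In both cases of the proposition, $\epsilon K\le\nu_0L\le C$ for small $t$. Let $\langle\cdot\rangle_\pm$ be the vacuum state of $\mathcal F_\pm$.

Let $\hat q(k)$ be the $2\times2$ symbol of the translation-invariant antisymmetric matrix $\langle D_{jl}W\rangle_\pm$. It is obtained by Fourier transforming $\langle D_{jl}w\rangle_\pm$, so its derivatives in $k$ are bounded.

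\begin{lemma}\label{lem:vacuum}
We have $\|\hat q(k)\|\le C(|k|+L^{-1}\log L)$ and $\langle W\rangle_+-\langle W\rangle_-=o(1)$. For any even local sum $W'$, $\langle W'\rangle_+-\langle W'\rangle_-=O(1)$.
\end{lemma}

\begin{proof}
The vacuum covariances $\Gamma^\pm$ are Riemann sums over $K_\pm$. Their symbol $\widehat\Gamma$ is, up to a constant factor and transposition, $\widehat H_{\beta'}(k)/\nu_k$. Its $n$th derivative is $O((\nu_0+|k|)^{-n})$, and it differs from the critical symbol by $O(\nu_0/(\nu_0+|k|))$. By \eqref{eq:poisson}, for $|j-l|\le r$,
\[
 |\Gamma^+_{jl}-\Gamma^-_{jl}|\le Cr^2L^{-1},\qquad|\Gamma^\pm_{jl}-\Gamma^c_{jl}|\le Cr^2L^{-1}\log L.
\]
Interpolate linearly between covariances and use \eqref{eq:wick} on each piece $w_r$. The first bound gives the last claim. By antisymmetry, $\hat q(0)$ is determined by the sum of $\langle D_{jl}w\rangle_\pm$ over odd $j$ and even $l$. So the second bound and $\mathcal M(W)=0$ give the first claim.

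For the remaining claim, expand to second order:
\[
 \langle w\rangle_+-\langle w\rangle_-=\sum_{j<l}\langle D_{jl}w\rangle_-(\Gamma^+_{jl}-\Gamma^-_{jl})+O(L^{-2}).
\]
The sum is the difference between the Riemann sums over $K_+$ and $K_-$ of a function $g$ that is bilinear in $\hat q$ and $\widehat\Gamma$. The bound on $\hat q$ gives $\|g''\|_{L^1}\le C\log L$. By \eqref{eq:poisson}, $\langle w\rangle_+-\langle w\rangle_-=O(L^{-2}\log L)$, and we multiply by $L$.
\end{proof}

\subsection{A form bound}
Fix one Fock space, with vacuum $\Omega$, and put $\sH:=\sum_k\nu_ka_k^*a_k$. For $\tau\ge1$, let
\[
 W_\tau:=(1+\tau^2\ad_{\sH}^2)^{-1}W=\int\frac{e^{-|s|/\tau}}{2\tau}\,e^{is\sH}We^{-is\sH}\dd s.
\]
It has the same vacuum expectation as $W$.

\begin{lemma}\label{lem:form}
Let $W'$ be an even local sum. With $C$ independent of $\tau$,
\begin{align}
 |\langle\psi',(W'-\langle W'\rangle_\pm)\psi\rangle|&\le C\sqrt{L\log L}\,\big(\|\sH^{1/2}\psi'\|\|\psi\|+\|\psi'\|\|\sH^{1/2}\psi\|\big),\label{eq:log}\\
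 \pm\big(W_\tau-\langle\Omega,W\Omega\rangle\big)&\le\big(C\tau^{-1/2}+o(1)\big)(L\sH+1).\label{eq:form}
\end{align}
\end{lemma}

\begin{proof}
Subtract constants so that all vacuum expectations vanish.

\emph{Commutators.} Let $\xi,\xi',\xi''$ be any of the operators $a_k+a_k^*$ and $i(a_k-a_k^*)$. Each is a combination of the $\gamma_j$ with coefficients $O(L^{-1/2})$. Odd polynomials with disjoint supports anticommute, and $\|u\|^2\le\|u^*u+uu^*\|$. So a sum over $x$ of odd polynomials of norm at most one, supported in $[x-r,x+r]$, has norm at most $C\sqrt{Lr}$. Summing over the pieces of the generator,
\begin{equation}\label{eq:comm}
 \|[\xi,W']\|\le C,\qquad\|[\xi'',\{\xi',[\xi,W']\}]\|\le C/L.
\end{equation}
By translation invariance, the vacuum expectation of $\{\xi',[\xi,W]\}$ vanishes unless the two momenta satisfy $k'=\pm k$, and is then $O(\|\hat q(k)\|)$. The evolution $e^{is\sH}$ rotates the two operators $\xi$ of each mode. Hence all these bounds also hold for $W_\tau$, uniformly in $\tau$.

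\emph{Proof of \eqref{eq:log}.} Let $P_k=a_ka_k^*$. On even operators, $\mathcal E_kO:=P_kOP_k+a_k^*Oa_k$ is the vacuum expectation over the mode $k$, and
\[
 O-\mathcal E_kO=a_k^*[a_k,O]+P_k[O,a_k^*]a_k.
\]
For $l\ne k$, we have $[a_l,\mathcal E_kO]=P_k[a_l,O]P_k-a_k^*[a_l,O]a_k$. The two terms act on orthogonal blocks, so $\mathcal E_k$ does not increase the norm of this commutator. The same holds for $a_l^*$. Applying the maps $\mathcal E_k$ successively reduces $W'$ to zero. Thus the left-hand side of \eqref{eq:log} is at most $C\sum_k(\|a_k\psi'\|\|\psi\|+\|\psi'\|\|a_k\psi\|)$. Now use Cauchy--Schwarz and $\sum_k\nu_k^{-1}\le CL\log L$. The proof applies equally to $W_\tau$.

\emph{The vacuum.} Call a mode \emph{$E$-soft} if $\nu_k\le E$. There are at most $CLE$ such modes. For $E\le1$, the two-particle part of $\mathbf 1_{\sH\le E}W\Omega$ has squared norm at most $CLE(E+L^{-1}\log L)^2$. The rest has squared norm at most
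\[
 \sum_{k_1,k_2,k_3\ E\text{-soft}}\|a_{k_1}a_{k_2}a_{k_3}W\Omega\|^2\le C(LE)^3L^{-2},
\]
by \eqref{eq:comm}. The same count over all modes gives $\|W\Omega\|^2\le CL$. Since there are no modes below $c/L$, we obtain $\|\mathbf 1_{\sH\le E}W\Omega\|^2\le CLE^2$ for all $E$. As $W_\tau\Omega=(1+\tau^2\sH^2)^{-1}W\Omega$, integration by parts yields
\begin{equation}\label{eq:second}
 \|\sH^{-1/2}W_\tau\Omega\|^2\le CL\int_0^\infty\frac{\mathrm dE}{(1+\tau^2E^2)^2}\le\frac{CL}\tau.
\end{equation}

\emph{Soft modes.} Let $E_1=L^{-19/20}$ and $E_2=L^{-4/5}$. Let $n_i\le CLE_i$ be the number of $E_i$-soft modes, and let $\Pi^{(i)}:=\mathbf 1_{\sH\le E_i}$. For a polynomial $O$ of definite parity, the map $O\mapsto\frac12(O\pm\xi O\xi)$ that deletes the monomials containing $\xi$ is a contraction. It changes $O$ by $\frac12\|[\xi,O\}\|$ in norm. So deleting $n$ modes changes $O$ by at most $n\max_\xi\|[\xi,O\}\|$. In particular, a polynomial in $n$ modes is within $2n\max_\xi\|[\xi,O\}\|$ of its vacuum expectation.

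Compress $W_\tau$ to the states in which only $E_2$-soft modes are occupied. Apply the last observation to this compression, to its commutators, and to its double commutators. With \eqref{eq:comm} and Lemma~\ref{lem:vacuum}, we get
\begin{equation}\label{eq:lowlow}
 \|\Pi^{(2)}W_\tau\Pi^{(2)}\|\le Cn_2^2\big(E_2+L^{-1}\log L+n_2/L\big)=o(1).
\end{equation}

Next, delete the $E_1$-soft modes from $W_\tau$. This gives $W^\natural$ with $\|W_\tau-W^\natural\|\le Cn_1$. It acts only on the other modes, and these are empty in the range of $\Pi^{(1)}$. Hence $\|(\sH+E_2)^{-1/2}W^\natural\Pi^{(1)}\|\le\|(\sH+E_2)^{-1/2}W^\natural\Omega\|$. By \eqref{eq:second},
\begin{equation}\label{eq:lowhigh}
 \|(\sH+E_2)^{-1/2}W_\tau\Pi^{(1)}\|\le C\sqrt{L/\tau}+Cn_1E_2^{-1/2}=\big(C\tau^{-1/2}+o(1)\big)\sqrt L.
\end{equation}

\emph{Proof of \eqref{eq:form}.} Split $\psi=\psi_1+\psi_2+\psi_3$ according to $\sH\le E_1$, $E_1<\sH\le E_2$ and $\sH>E_2$. The terms of $\langle\psi,W_\tau\psi\rangle$ that do not involve $\psi_3$ are bounded by \eqref{eq:lowlow}. By \eqref{eq:lowhigh}, those pairing $\psi_3$ with $\psi_1$ are at most $(C\tau^{-1/2}+o(1))\sqrt L\,\|\sH^{1/2}\psi\|\|\psi\|$. By \eqref{eq:log}, the others are at most $C\sqrt{L\log L/E_1}\,\|\sH^{1/2}\psi\|^2=o(L)\|\sH^{1/2}\psi\|^2$. This proves the lemma.
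\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:spectrum}]
On the spin space, define $W_\tau$ using $H_{\beta'}$, and put $Y:=\tau^2[H_{\beta'},W_\tau]$. This is an even anti-self-adjoint local sum, and $[H_{\beta'},Y]=W-W_\tau$. By \eqref{eq:split} and Lemma~\ref{lem:closure},
\[
 \widetilde H:=e^{h^2Y}He^{-h^2Y}=H_{\beta'}+h^2W_\tau+t^{3/2}W',
\]
where $W'$ is an even local sum with constants depending on $\tau$. On each sector, the right-hand side is the restriction of the corresponding Fock space operator, up to $O(e^{-cL})$.

Recall that $h^2\le C/L$ and $t^{3/2}\le CL^{-3/2}$. Given $\eta>0$, choose $\tau$ large and then $t$ small. Lemmas~\ref{lem:vacuum} and~\ref{lem:form} give a number $E_0$, the same for both sectors, such that
\[
 (1-\eta)\sH-\eta/L\le\widetilde H-E_0-E_\pm\le(1+\eta)\sH+\eta/L\qquad\text{on }\{F=\pm1\}.
\]
Also, \eqref{eq:poisson} with $p=3$ gives $|E_+-E_-|\le C/(\nu_0L^2)$, with $C$ independent of $K$.

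Now apply the min--max principle and Proposition~\ref{prop:normal}, noting that $|h|^5L=o(1/L)$. Up to a common positive factor, the eigenvalues of $\cT_L$ are
\[
 \pm\exp\Big[-(1+O(\eta))\sum_{k\in\mathcal S}\nu_k+O\Big(\frac\eta L+\frac1{\epsilon KL}\Big)\Big],
\]
with implied constants independent of $K$. Here $\mathcal S$ ranges over the subsets of $K_\pm$ of the parity stated after \eqref{eq:free}. The empty set occurs for both signs if $\beta'>\beta_c$, and only for the plus sign if $\beta'<\beta_c$. The nonempty sets contribute at most
\[
 C\sum_\pm\Big(\prod_{k\in K_\pm}(1+e^{-L\nu_k/4})-1\Big)\le Ce^{-c\epsilon K}
\]
to $\zeta_i(L)$. In the first case we also have $L\Delta(L)\le C(\eta+1/(\epsilon K))$. It remains to choose $K$ large and $\eta$ small.
\end{proof}

\section{From the spectrum to Gibbs states}\label{sec:gibbs}

\subsection{Doubling the ring}

\begin{lemma}\label{lem:double}
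There is an absolute constant $\delta_0>0$ with the following property. Let $i\in\{1,2\}$ and let $n_0\ge4$ be even. If $\zeta_i(n_0)$ and $\zeta_i(2n_0)$ are at most $\delta_0$, then $\zeta_i(n)\le e^{-n/n_0}$ for all $n=2^jn_0$, $j\ge0$.
\end{lemma}

\begin{proof}
For the ring of length $n$, let $g(n):=\log\lambda_0$ if $i=1$, and $g(n):=\frac12\log(\lambda_0|\lambda_1|)$ if $i=2$. Suppose that $z:=\zeta_i(2n)+\zeta_i(n)^2$ is small. When $i=2$, the two leading eigenvalues contribute $2e^{Mg}\cosh(M\Delta/2)$ to the trace for even $M$. So in both cases,
\begin{align*}
 Z(n,M)&=i\,e^{Mg(n)}(1+O(z)),&&M\in\{2n,4n\},\\
 Z(2n,M)&=i\,e^{Mg(2n)}(1+O(z)),&&M\in\{n,4n\}.
\end{align*}
The identity $Z(n,2n)=Z(2n,n)$ gives
\begin{equation}\label{eq:g}
 g(2n)=2g(n)+O(z/n).
\end{equation}
Let $p_j:=|\lambda_j|^ne^{-2ng(2n)}$, where $\lambda_j$ now denotes the eigenvalues of $\cT_{4n}$. The identities $Z(4n,n)=Z(n,4n)$ and $Z(4n,2n)=Z(2n,4n)$ give
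\[
 \sum p_j=i+O(z),\qquad\sum p_j^2=i+O(z).
\]

If $i=1$, then $p_0\ge\sum p_j^2/\sum p_j=1-O(z)$. The other $p_j$ sum to $O(z)$, and so $\zeta_1(4n)=O(z^2)$.

If $i=2$, we also use an odd length. Since $\cT_{2n+1}$ is symmetric,
\[
 0\le Z(4n,2n+1)\le Z(2n,2n+1)^2=O(z^2)\,e^{2(2n+1)g(2n)}.
\]
The last step holds because the two leading eigenvalues of $\cT_{2n}$ nearly cancel at odd powers. With $s=2+1/n$, this reads
\begin{equation}\label{eq:signed}
 \sum\operatorname{sgn}(\lambda_j)\,p_j^s=O(z^2).
\end{equation}
By H\"older's inequality, $\sum p_j^s\ge2-O(z)$. So within each sign class, $\sum p_j^s\ge1-O(z)$, and hence $\sum p_j\ge1-O(z)$. The total is $2+O(z)$, so each class has $\sum p_j=1+O(z)$ and $\max p_j^{s-1}\ge1-O(z)$. Therefore $p_0$ and $p_1$ are $1+O(z)$, and $\sum_{j\ge2}p_j=O(z)$. Now \eqref{eq:signed} gives $n\Delta(4n)=O(z^2)$, and so $\zeta_2(4n)=O(z^2)$.

In both cases, $\zeta_i(4n)\le C(\zeta_i(2n)+\zeta_i(n)^2)^2$. For a small constant $c$ and $\delta_0=ce^{-2}$, induction gives $\zeta_i(n)\le ce^{-n/n_0}$.
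\end{proof}

\subsection{Uniqueness and nonuniqueness}

\begin{lemma}\label{lem:criterion}
Under the hypothesis of Lemma~\ref{lem:double}, $m(\beta,h)=0$ if $i=1$, and $m(\beta,h)\ge1/(8\beta n_0)$ if $i=2$.
\end{lemma}

\begin{proof}
Throughout, $n=2^jn_0\to\infty$.

\emph{The case $i=1$.} Let $N:=\sum_u(-1)^{|u|}\sigma_u$ in the antiferromagnetic variables, and add $yN$ to the exponent of the measure. Let $Z_y$ and $f(y)$ be the resulting torus partition function and pressure. The two-row transfer matrix is positive semidefinite, so doubling an even side at most squares $Z_y$. Hence $Z_y(n,n)\ge e^{n^2f(y)}$. Jensen's inequality in the plus state and \eqref{eq:m} give $f(y)\ge f(0)+ym(\beta,h)$. Summing \eqref{eq:g} over scales gives $Z(n,n)\le Ce^{n^2f(0)}$. So on the $n\times n$ torus,
\begin{equation}\label{eq:laplace}
 \langle e^{aN/n^2}\rangle\ge C^{-1}e^{am(\beta,h)},\qquad\forall a>0.
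\end{equation}

The staggered average of a row has zero expectation in the Perron vector, by translation invariance. Moreover, $|\lambda_j/\lambda_0|\le e^{-2/n_0}$ for $j\ge1$. So the correlation of two such averages at distance $k\le n/2$ is at most $e^{-2k/n_0}+e^{-n/n_0}$ in absolute value. Thus the bounded variable $N/n^2$ tends to zero in $L^2$, and the left-hand side of \eqref{eq:laplace} tends to $1$. Since $a$ is arbitrary, $m(\beta,h)=0$.

\emph{The case $i=2$.} Let $\psi_0$ be the Perron vector of $\cT_n$. The rows of the half-infinite cylinder form a Markov chain with kernel $P(s,s')=\cT_n(s,s')\psi_0(s')/(\lambda_0\psi_0(s))$. It has $-e^{-\Delta(n)}$ as an eigenvalue.

In the ferromagnetic variables, let $m_r$ be the largest difference between the probabilities of $\sigma_u=+1$ under plus and minus boundary conditions on $u+B_r$. Then $m_r\to m(\beta,h)$. Let $n>2r+2$. Couple the chains from any two initial rows monotonically to the chain from the maximal row. Their rows at height $r+1$ then differ at no more than $2nm_r$ sites on average.

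Changing $k$ spins of $s$ changes each $P(s,s')$ by a factor at least $e^{-4\beta k}$. By Jensen's inequality, any two rows of the matrix $P^{r+2}$ therefore have overlap at least $e^{-8\beta nm_r}$. This bounds the nontrivial eigenvalues, and gives
\[
 e^{-8\beta nm_r}\le1-e^{-(r+2)\Delta(n)}\le(r+2)e^{-n/n_0}.
\]
Letting $n\to\infty$ yields $m_r\ge1/(8\beta n_0)$. Now let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:plane} and~\ref{thm:all}]
By Proposition~\ref{prop:strict}, in every dimension there is $C_1$ such that $m(\beta,h)=0$ when $t$ is small and $h^2\ge C_1t$. For $d\ge3$ and small $t$, we have $5(2q+1)^d\le t^{-A}$. So Proposition~\ref{prop:poly} completes the proof of Theorem~\ref{thm:all} in that case.

Let $d=2$. Apply Proposition~\ref{prop:spectrum} with $C_0=C_1$ and $\delta=\delta_0$, and let $n_0$ be the smallest even integer above $K/t$. By Lemma~\ref{lem:criterion}, for small $t$ and $h^2\le C_1t$,
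\[
 m(\beta,h)\ge ct\quad\text{if }\alpha h^2\le(1-\epsilon)t,\qquad m(\beta,h)=0\quad\text{if }\alpha h^2\ge(1+\epsilon)t.
\]
If $\alpha\le0$, the first statement at $h^2=C_1t$ would contradict the preceding paragraph. Hence $\alpha>0$. Since $\epsilon$ is arbitrary, Theorem~\ref{thm:plane} holds with $\kappa=\alpha^{-1/2}$. It implies the planar case of Theorem~\ref{thm:all}.
\end{proof}

\end{document}
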